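\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\erm}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Xtilde}{\widetilde{X}}
\newcommand{\Ytilde}{\widetilde{Y}}
\newcommand{\Ztilde}{\widetilde{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmq}[thm]{Remark}

\begin{document}

\title{\normalsize\bf Ergodic BSDE with unbounded multiplicative noise:\\
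a short proof of the exponential large time behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Hu and Lemonnier considered BSDEs whose forward diffusion is weakly dissipative and non-degenerate, with a multiplicative noise of linear growth. They showed that the solution in horizon $T$ equals an affine function of $T$ plus the solution of the ergodic BSDE, up to an exponentially small error. We give a short proof of this theorem. An explicit bridge between two trajectories shows that solving the BSDE over one unit of time is a contraction on functions modulo constants. Banach's theorem then yields the ergodic solution, its uniqueness and the rate of convergence. The argument uses no discounting, regularisation, gradient estimate, compactness or Harnack inequality, and it works under weaker assumptions than the original one.

\section{Introduction}

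This note is about the ergodic backward stochastic differential equation (EBSDE)
\begin{equation}
Y_t^x = Y_T^x + \int_t^T \{\psi(X_s^x,Z_s^x)-\lambda\}\,\drm s-\int_t^T Z_s^x\,\drm W_s,\qquad 0\leq t\leq T<\infty.
\label{eq:EBSDE}
\end{equation}
One looks for a real process $Y^x$, a process $Z^x$ of row vectors and a constant $\lambda$. The data are:
\begin{itemize}
\item a Brownian motion $W$ in $\IR^d$ and a driver $\psi:\IR^d\times(\IR^d)^*\to\IR$;
\item a point $x\in\IR^d$ and the diffusion issued from it,
\begin{equation}
X_t^x=x+\int_0^t\Xi(X_s^x)\,\drm s+\int_0^t\sigma(X_s^x)\,\drm W_s.
\label{eq:SDE}
\end{equation}
\end{itemize}

Such equations go back to Fuhrman, Hu and Tessitore \cite{FHT09} for a strongly dissipative drift, and to Debussche, Hu and Tessitore \cite{DHT11} for a weakly dissipative one. Hu, Madec and Richou \cite{HMR15} used them to describe, for large $T$, the solution of
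\begin{equation}
Y_t^{T,x}=g(X_T^x)+\int_t^T\psi(X_s^x,Z_s^{T,x})\,\drm s-\int_t^TZ_s^{T,x}\,\drm W_s,\qquad 0\leq t\leq T.
\label{eq:BSDE}
\end{equation}
The noise is additive in these three works. Hu and Lemonnier \cite{HL19} allow $\sigma$ to be Lipschitz and unbounded, with a bounded inverse. Their main theorem says that, for $g$ locally Lipschitz with growth of a suitable order $\mu\geq2$, there are constants $L\in\IR$ and $C,\nu>0$ with
\begin{equation}
\big|Y_0^{T,x}-\lambda T-Y_0^x-L\big|\leq C(1+|x|^\mu)\,\erm^{-\nu T}\qquad\text{for all }x\in\IR^d,\ T>0.
\label{eq:main}
\end{equation}
They construct the ergodic solution by vanishing discount, using the Meyn--Tweedie theory and a gradient bound. To reach (\ref{eq:main}), they smooth the coefficients, prove a second gradient bound from a Bismut-type formula and a singular Gronwall lemma, and identify the accumulation points given by Ascoli's theorem. An extension to McKean--Vlasov equations is given in \cite{DR25}.

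Our aim is to prove (\ref{eq:main}), together with the existence and uniqueness of the ergodic solution, from one inequality. Put $S_Tg(x)=Y_0^{T,x}$. We show that $S_1$ is a strict contraction on a weighted space of continuous functions modulo constants. Its fixed point solves the EBSDE, and the convergence of the iterates gives (\ref{eq:main}).

The principle of such a contraction is known. We use the norm of Hairer and Mattingly \cite{HM11}, and Step~2 of Theorem~\ref{thm:coupling} is a condensed form of their proof of Harris' theorem. Shen, Stannat and Obermayer \cite{SSO13} solved nonlinear Poisson equations in discrete time with this norm, under a Doeblin-type hypothesis. The closest works in continuous time are \cite{AP26} and \cite{ZZ26}. Anugu and Pang \cite{AP26} obtain an exponential rate for relative value iteration when $\sigma$ is bounded; they take the ergodic solution from the existing theory and check a minorisation condition. Zhao and Zhao \cite{ZZ26} prove a contraction for sublinear semigroups with multiplicative noise, by means of parabolic Harnack inequalities and Krylov--Safonov estimates.

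The difficult input of this method is local: the laws of the diffusion started at two points must overlap, uniformly over bounded perturbations of the drift. Here it takes a few lines. We look for the second trajectory in the form $X_t^x+(1-t)D_t$, which meets $X^x$ at time $1$, and observe that $D$ can be obtained from an SDE with the \emph{same Lipschitz constants} as (\ref{eq:SDE}). This is a rescaled version of Wang's coupling by a singular drift \cite{Wan11}. Stopping $D$ keeps every Girsanov kernel bounded, and the restriction on $\sigma$ required by the bridge of \cite{Mad15} does not appear. The overlap is then carried to perturbed drifts by Girsanov's theorem, a classical device (see \cite{Ver21}). Since the two perturbations may be arbitrary adapted processes, we never have to write $Z$ as a regular function of $X$. This is why the approximations of \cite{HL19} disappear.

Section~2 lists the textbook facts that we use. Section~3 contains the bridge and the coupling estimate. The EBSDE is solved in Section~4, and (\ref{eq:main}) is Theorem~\ref{thm:LTB} in Section~5. Section~6 translates it for the Hamilton--Jacobi--Bellman equation. The appendix recovers two further properties of the ergodic solution stated in \cite{HL19}; the proof of (\ref{eq:main}) does not depend on it.

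\section{Notations}

We work on $(\Omega,\Fcal,\IP)$ with the augmented filtration $(\Fcal_t)$ of $W$. A star denotes transposition, and $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. We set $V_p(x)=(1+|x|^2)^{p/2}$. The Banach space $\Bcal_p$ consists of the continuous $f:\IR^d\to\IR$ with $\|f\|_p:=\sup|f|/V_p<\infty$. Constants $C$ may change from line to line and never depend on starting points.

Solutions of backward equations satisfy $\IE[\sup_{t\leq T}|Y_t|^2+\int_0^T|Z_t|^2\,\drm t]<\infty$ on each bounded interval. (The condition on $Z$ follows from the one on $Y$, by \cite[Lemma~3.1]{BDH03}.)

We use four standard facts in finite horizon. In (F1) and (F3), $q\geq2$, and $C$ depends only on $q$, $d$, the Lipschitz constants and an upper bound for $T$.

\begin{description}
\item[(F1)] \emph{Lipschitz SDEs} \cite[Section~2.5]{Kry80}. Let $A(t,u)$ and $\Sigma(t,u)$ be progressively measurable, uniformly Lipschitz in $u$, and bounded at $u=0$. For $D_0\in\IR^d$, the equation $\drm D_t=A(t,D_t)\,\drm t+\Sigma(t,D_t)\,\drm W_t$ has a unique solution, and
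\[
\IE\Big[\sup_{t\leq T}|D_t|^q\Big]\leq C|D_0|^q+C\,\IE\int_0^T\big(|A(t,0)|^q+|\Sigma(t,0)|^q\big)\,\drm t.
\]

\item[(F2)] \emph{Girsanov's theorem.} Let $\theta$ be progressively measurable with $|\theta|\leq k$. Then $W^\theta=W-\int_0^\cdot\theta_s\,\drm s$ is a Brownian motion on $[0,T]$ under the probability $\IP^\theta$ with density $G=\exp(\int_0^T\theta_s^*\,\drm W_s-\frac12\int_0^T|\theta_s|^2\,\drm s)$. Both $\IE[G^2]$ and $\IE[G^{-1}]$ are at most $\erm^{k^2T}$. Hence, by Cauchy--Schwarz, every random variable $\xi\geq0$ satisfies
\begin{equation}
\IE^\theta[\xi]^2\leq\erm^{k^2T}\,\IE[\xi^2],\qquad\IE[\xi]^2\leq\erm^{k^2T}\,\IE^\theta[\xi^2].
\label{eq:CS}
\end{equation}

\item[(F3)] \emph{Lipschitz BSDEs} \cite{EPQ97,BDH03}. Let $F(t,z)$ be progressively measurable and uniformly Lipschitz in $z$, and let $\xi$ be $\Fcal_T$-measurable. If the right-hand side below is finite, the BSDE with driver $F$ and terminal value $\xi$ has a unique solution, and
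\[
\IE\Big[\sup_{t\leq T}|Y_t|^q+\Big(\int_0^T|Z_t|^2\,\drm t\Big)^{q/2}\Big]\leq C\,\IE\Big[|\xi|^q+\Big(\int_0^T|F(t,0)|^2\,\drm t\Big)^{q/2}\Big].
\]
If $(Y',Z')$ is the solution for other such data $(F',\xi')$, then
\begin{equation}
|Y_0-Y_0'|^2\leq C\,\IE\Big[|\xi-\xi'|^2+\int_0^T|F(t,Z_t)-F'(t,Z_t)|^2\,\drm t\Big].
\label{eq:stab}
\end{equation}

\item[(F4)] \emph{Markov property} \cite[Section~4.1]{EPQ97}. Let $\Xi$ and $\sigma$ be Lipschitz. Let $\psi$ and $g$ be continuous, with $\psi$ uniformly Lipschitz in $z$, and with $\psi(\cdot,0)$ and $g$ of polynomial growth. The number $S_Tg(x):=Y_0^{T,x}$ defined by (\ref{eq:BSDE}) does not depend on the Brownian motion used to construct it, and $Y_t^{T,x}=S_{T-t}g(X_t^x)$ a.s.\ for each $t\leq T$.
\end{description}

\section{The SDE}

The following assumption is in force from now on.

\begin{ass}\label{ass:SDE}\leavevmode
\begin{itemize}
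\item $\Xi$ and $\sigma$ are Lipschitz, each matrix $\sigma(x)$ is invertible, and $\|\sigma^{-1}\|_\infty:=\sup_x|\sigma(x)^{-1}|<\infty$;
\item $\langle\Xi(x),x\rangle\leq\eta_1-\eta_2|x|^2$ and $|\sigma(x)|^2\leq r_1+r_2|x|^2$, where the constants are nonnegative and $r_2<2\eta_2$.
\end{itemize}
\end{ass}

We call an exponent $p\geq1$ \emph{admissible} if $\frac{(p\vee2)-1}{2}\,r_2<\eta_2$. In particular, $1$ and $2$ are admissible.

Fix $K_z\geq0$. A \emph{control} is a progressively measurable process $a$ in $\IR^d$ with $|a|\leq K_z$. Given a horizon, we write $\IP^{x,a}$ and $\IE^{x,a}$ for $\IP^\theta$ and $\IE^\theta$ with $\theta=\sigma(X^x)^{-1}a$. Thus
\[
\drm X_t^x=\big(\Xi(X_t^x)+a_t\big)\,\drm t+\sigma(X_t^x)\,\drm W_t^\theta.
\]

\begin{prop}\label{prop:moment}
For each admissible $p$, there are $\gamma\in(0,1)$ and $B>0$ such that, for all $x$, all $T\geq0$ and all controls $a$,
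\[
\IE^{x,a}[V_p(X_T^x)]\leq\gamma^TV_p(x)+B.
\]
\end{prop}

\begin{proof}
Put $\varepsilon=\eta_2-\frac{(p\vee2)-1}{2}r_2>0$. The gradient of $V_p$ at $y$ is $pV_{p-2}(y)\,y$, and its Hessian is at most $p((p\vee2)-1)V_{p-2}(y)\,\mathrm{I}_d$. By It\^o's formula, the drift of $V_p(X_t^x)$ under $\IP^{x,a}$ is therefore at most
\[
pV_{p-2}(y)\big(C+K_z|y|-\varepsilon|y|^2\big),\qquad y=X_t^x.
\]
This function of $y$ is equivalent to $-p\varepsilon V_p(y)$ at infinity, so it is at most $\frac\varepsilon2(B-V_p(y))$ for some $B>0$. Hence $\erm^{\varepsilon t/2}(V_p(X_t^x)-B)$ is a local supermartingale. It is bounded below on $[0,T]$, so it is a supermartingale. Take $\gamma=\erm^{-\varepsilon/2}$.
\end{proof}

\begin{lem}[Bridge]\label{lem:bridge}
Let $x,y\in\IR^d$ and $N>0$. There is a progressively measurable process $b$ with $|b|\leq N$ such that the solution of
\[
\drm\Xtilde_t=\big(\Xi(\Xtilde_t)-b_t\big)\,\drm t+\sigma(\Xtilde_t)\,\drm W_t,\qquad\Xtilde_0=y,
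\]
satisfies $\IP(\Xtilde_1\neq X_1^x)\leq C|x-y|^4/N^4$. Moreover, $\IE[\sup_{t\leq1}|b_t|^4]\leq C|x-y|^4$. The constant $C$ does not depend on $N$.
\end{lem}

\begin{proof}
Write $X=X^x$ and consider on $[0,1]$ the equation
\[
\drm D_t=\frac{\Xi(X_t+(1-t)D_t)-\Xi(X_t)}{1-t}\,\drm t+\frac{\sigma(X_t+(1-t)D_t)-\sigma(X_t)}{1-t}\,\drm W_t,\qquad D_0=y-x,
\]
with both coefficients set to $0$ at $t=1$. As functions of $D_t$, the coefficients vanish at $0$ and have the Lipschitz constants of $\Xi$ and $\sigma$. By (F1), $D$ exists and $\IE[\sup_{t\leq1}|D_t|^4]\leq C|x-y|^4$. By the product rule, $\Xhat_t=X_t+(1-t)D_t$ satisfies
\[
\drm\Xhat_t=\big(\Xi(\Xhat_t)-D_t\big)\,\drm t+\sigma(\Xhat_t)\,\drm W_t,\qquad\Xhat_0=y,\qquad\Xhat_1=X_1.
\]
Let $\tau=1\wedge\inf\{t:|D_t|\geq N\}$ and $b_t=D_t\ind_{t<\tau}$. By uniqueness, $\Xtilde=\Xhat$ on $[0,\tau]$. So $\Xtilde_1=X_1$ unless $\sup_{t\leq1}|D_t|\geq N$, and Markov's inequality concludes.
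\end{proof}

With the bounded kernel $\theta=\sigma(\Xtilde)^{-1}b$, the process $\Xtilde$ is the solution of (\ref{eq:SDE}) started at $y$ and driven by $W^\theta$. In particular,
\begin{equation}
\text{the law of $\Xtilde$ under $\IP^\theta$ is the law of $X^y$ under $\IP$.}
\label{eq:law}
\end{equation}

\begin{thm}[Coupling estimate]\label{thm:coupling}
For each admissible $p$, there are $\beta>0$ and $\rho\in(0,1)$ with the following property. Put $U_p=1+\beta V_p$. For all $x,y\in\IR^d$, all controls $a,a'$ and all Borel functions $\phi$ with $|\phi|\leq U_p$,
\[
\Lambda(\phi):=\IE^{x,a}[\phi(X_1^x)]-\IE^{y,a'}[\phi(X_1^y)]\leq\rho\,\big(U_p(x)+U_p(y)\big).
\]
\end{thm}

\begin{proof}
Take $\gamma$ and $B$ from Proposition~\ref{prop:moment}, and let $R=8B/(1-\gamma)$.
\begin{description}
\item[Step 1:] there is $\delta\in(0,1)$ such that $\Lambda(\phi)\leq2-2\delta$ whenever $|\phi|\leq1$ and $|x-y|\leq R$.

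In Lemma~\ref{lem:bridge}, choose $N=N(R)$ so that $\IP(\Xtilde_1=X_1^x)\geq\frac12$. Set
\[
\chi=\tfrac12(1+\phi)\in[0,1],\qquad s=\IE^{x,a}[1-\chi(X_1^x)],\qquad s'=\IE^{y,a'}[\chi(X_1^y)],
\]
so that $\Lambda(\phi)=2-2(s+s')$. The kernels defining $\IP^{x,a}$, $\IP^{y,a'}$ and the measure in (\ref{eq:law}) are bounded by $k=\|\sigma^{-1}\|_\infty(K_z\vee N)$. The second inequality of (\ref{eq:CS}) thus gives
\[
\IE[1-\chi(X_1^x)]^2\leq\erm^{k^2}s,\qquad\IE[\chi(\Xtilde_1)]^2\leq\erm^{k^2}\IE[\chi(X_1^y)],\qquad\IE[\chi(X_1^y)]^2\leq\erm^{k^2}s'.
\]
The nonnegative variables $1-\chi(X_1^x)$ and $\chi(\Xtilde_1)$ add up to $1$ when $\Xtilde_1=X_1^x$. Therefore
\[
\tfrac12\leq\IE[1-\chi(X_1^x)]+\IE[\chi(\Xtilde_1)]\leq\erm^{k^2}\big(s^{1/2}+(s')^{1/4}\big)\leq2\erm^{k^2}(s+s')^{1/4},
\]
and we can take $\delta=(4\erm^{k^2})^{-4}$.

\item[Step 2:] choice of the weight.

Let $\beta=\delta/(2B)$ and $m=V_p(x)+V_p(y)\geq|x-y|$. Truncating $\phi$ at $\pm1$, write $\phi=\phi_0+\phi_1$ with $|\phi_0|\leq1$ and $|\phi_1|\leq\beta V_p$. Then
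\[
\Lambda(\phi_0)\leq2-2\delta+2\delta m/R,\qquad\Lambda(\phi_1)\leq\beta(\gamma m+2B).
\]
The first bound follows from Step~1 if $m\leq R$, and from $\Lambda(\phi_0)\leq2$ otherwise. The second is Proposition~\ref{prop:moment}. Since $2\beta B=\delta$ and $2\delta/R=\beta(1-\gamma)/2$, their sum reads
\[
\Lambda(\phi)\leq2-\delta+\tfrac{1+\gamma}{2}\,\beta m\leq\rho\,(2+\beta m),\qquad\rho=\max\big(1-\tfrac\delta2,\tfrac{1+\gamma}{2}\big).\qedhere
\]
\end{description}
\end{proof}

\section{The EBSDE}

For the rest of the paper, we add the condition of \cite{HL19} on the driver.

\begin{ass}\label{ass:psi}
For all $x,x'\in\IR^d$ and $z,z'\in(\IR^d)^*$,
\[
|\psi(x,z)-\psi(x',z')|\leq K_x|x-x'|+K_z\big|z\sigma(x)^{-1}-z'\sigma(x')^{-1}\big|.
\]
\end{ass}

In particular, $\psi$ is continuous, uniformly Lipschitz in $z$, and $|\psi(x,z)|\leq C(1+|x|+|z|)$.

\begin{rmq}\label{rem:compare}
The hypotheses under which \cite{HL19} proves (\ref{eq:main}) include Assumptions~\ref{ass:SDE} and~\ref{ass:psi}, together with
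\[
\mu\geq2,\qquad\sqrt{r_2}\,K_z\|\sigma^{-1}\|_\infty+\tfrac{\mu-1}{2}\,r_2<\eta_2.
\]
Such a $\mu$ is admissible. We can drop the term containing $K_z$ because the next lemma performs the usual linearisation in the variable $z\sigma(x)^{-1}$, which adds only a bounded drift.
\end{rmq}

\begin{lem}\label{lem:linear}
Let $(Y,Z)$ and $(Y',Z')$ both solve $\drm Y_t=-\psi(X_t^x,Z_t)\,\drm t+Z_t\,\drm W_t$ on $[0,T]$. Then $Y_0-Y_0'=\IE^{x,a}[Y_T-Y_T']$ for some control $a$.
\end{lem}

\begin{proof}
Let $Q_t=(Z_t-Z_t')\sigma(X_t^x)^{-1}$ and
\[
a_t=\frac{\psi(X_t^x,Z_t)-\psi(X_t^x,Z_t')}{|Q_t|^2}\,Q_t^*\quad\text{if }Q_t\neq0,\qquad a_t=0\quad\text{otherwise}.
\]
Then $|a|\leq K_z$, and $\drm(Y-Y')=(Z-Z')\,\drm W^\theta$ with $\theta=\sigma(X^x)^{-1}a$. By (\ref{eq:CS}), $\sup_{t\leq T}|Y_t-Y_t'|$ is integrable under $\IP^{x,a}$, so this local martingale is a martingale.
\end{proof}

For $p$ admissible and $f\in\Bcal_p$, we define
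\[
[f]_p=\inf_{c\in\IR}\ \sup_{x\in\IR^d}\frac{|f(x)-c|}{U_p(x)}.
\]
Since $\beta V_p\leq U_p\leq(1+\beta)V_p$, this is a complete norm on the quotient $\Bcal_p/\IR$ of $\Bcal_p$ by the constants.

\begin{prop}\label{prop:S}
Let $p$ be admissible, $f,g\in\Bcal_p$, $c\in\IR$ and $t,T\geq0$. Then:
\begin{enumerate}
\item[(i)] $S_Tg\in\Bcal_p$, $S_T(g+c)=S_Tg+c$ and $S_{t+T}\,g=S_tS_Tg$;
\item[(ii)] $\|S_Tf-S_Tg\|_p\leq(1+B)\|f-g\|_p$;
\item[(iii)] $[S_1f-S_1g]_p\leq\rho\,[f-g]_p$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The growth of $S_Tg$ comes from (F1) and (F3). If $y\to x$, then (F1) applied to $X^y-X^x$ shows that $\sup_{t\leq T}|X_t^y-X_t^x|\to0$ in every $\mathrm{L}^q$. Apply (\ref{eq:stab}) with $Z=Z^{T,x}$. Its right-hand side tends to $0$ by continuity of $g$ and $\psi$ and uniform integrability, so $S_Tg$ is continuous. The two identities follow from uniqueness in (F3) and from (F4).

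(ii) By Lemma~\ref{lem:linear}, for each $x$ there is a control $a$ such that
\begin{equation}
S_Tf(x)-S_Tg(x)=\IE^{x,a}[(f-g)(X_T^x)].
\label{eq:rep}
\end{equation}
It remains to use Proposition~\ref{prop:moment} and $V_p\geq1$.

(iii) Let $k>[f-g]_p$. After adding a constant to $g$, we may assume $|f-g|\leq kU_p$. Put $w=S_1f-S_1g$. By (\ref{eq:rep}) and Theorem~\ref{thm:coupling}, $w(x)-w(y)\leq\rho k(U_p(x)+U_p(y))$ for all $x,y$. In other words, $\sup(w-\rho kU_p)\leq\inf(w+\rho kU_p)$. Any $c$ between these two numbers satisfies $|w-c|\leq\rho kU_p$.
\end{proof}

\subsection{Existence of a solution}

\begin{thm}[Existence]\label{thm:exist}
There are $\lambda\in\IR$ and $v\in\Bcal_1$, with $v(0)=0$, such that
\[
S_tv=v+\lambda t\qquad\text{for all }t\geq0.
\]
For each $x$, the EBSDE (\ref{eq:EBSDE}) has a solution $(Y^x,Z^x,\lambda)$ with $Y_t^x=v(X_t^x)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:S} and Banach's theorem, $S_1$ has exactly one fixed point in $\Bcal_1/\IR$. Let $v$ be its representative vanishing at $0$. Since $S_t$ commutes with $S_1$, the class of $S_tv$ is also fixed. Hence $S_tv=v+\ell(t)$ for some number $\ell(t)$. The function $\ell$ is additive by Proposition~\ref{prop:S}(i), and bounded on $[0,1]$ by (F3). So $\ell(t)=\lambda t$ with $\lambda=\ell(1)$.

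Now solve (\ref{eq:BSDE}) with $g=v$. By (F4) and continuity of paths, a.s.\ $Y_t^{T,x}=v(X_t^x)+\lambda(T-t)$ for all $t\leq T$. Thus $(v(X^x),Z^{T,x},\lambda)$ satisfies (\ref{eq:EBSDE}) on $[0,T]$. As $\int_0^\cdot Z^{T,x}_s\,\drm W_s$ is the martingale part of $v(X^x)$, the processes $Z^{T,x}$ agree on their common intervals. They define $Z^x$.
\end{proof}

\subsection{Uniqueness of the solution}

\begin{thm}[Uniqueness]\label{thm:uniq}
Let $p$ be admissible.
\begin{enumerate}
\item[(i)] If $(Y',Z',\lambda')$ solves (\ref{eq:EBSDE}) for one point $x$, and $|Y_t'|\leq c_xV_p(X_t^x)$ for a constant $c_x$ and all $t$, then $\lambda'=\lambda$.
\item[(ii)] Let $v'\in\Bcal_p$ with $v'(0)=0$, and let $\lambda'\in\IR$. If (\ref{eq:EBSDE}) has a solution $(v'(X^x),Z'^{\,x},\lambda')$ for every $x$, then $v'=v$, $\lambda'=\lambda$, and $Z'^{\,x}=Z^x$ holds $\drm t\otimes\drm\IP$-a.e.
\end{enumerate}
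\end{thm}

\begin{proof}
(i) Apply Lemma~\ref{lem:linear} to $Y_t'-\lambda't$ and $Y_t^x-\lambda t$. It gives
\[
(\lambda'-\lambda)T=\IE^{x,a}[Y_T'-v(X_T^x)]-Y_0'+v(x).
\]
By Proposition~\ref{prop:moment}, the right-hand side stays bounded as $T\to\infty$.

(ii) We have $S_1v'=v'+\lambda'$. So $v$ and $v'$ are both fixed by the contraction $S_1$ of $\Bcal_p/\IR$, and they agree at $0$. Hence $v'=v$ and $\lambda'=\lambda$. Comparing martingale parts gives $Z'^{\,x}=Z^x$.
\end{proof}

The case $p=2$ shows that $(Y^x,Z^x,\lambda)$ is the ergodic solution considered in \cite{HL19}.

\section{Large time behaviour}

We keep Assumptions~\ref{ass:SDE} and~\ref{ass:psi} and fix an admissible exponent $\mu$. The first statement allows terminal values that depend on the whole path.

\begin{thm}\label{thm:first}
Replace $g(X_T^x)$ in (\ref{eq:BSDE}) by an $\Fcal_T$-measurable variable $\xi^T$ with $|\xi^T|\leq c\,(1+|X_T^x|^\mu)$. Then $|Y_0^{T,x}-\lambda T|\leq C(1+|x|^\mu)$, with $C$ independent of $x$ and $T$.
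\end{thm}

\begin{proof}
Lemma~\ref{lem:linear} gives $Y_0^{T,x}-\lambda T-v(x)=\IE^{x,a}[\xi^T-v(X_T^x)]$. Apply Proposition~\ref{prop:moment}.
\end{proof}

By Remark~\ref{rem:compare}, the next statement contains the main theorem of \cite{HL19}.

\begin{thm}\label{thm:LTB}
Let $g$ be continuous with $|g(x)|\leq c\,(1+|x|^\mu)$. There are $L\in\IR$ and $C,\nu>0$ such that
\[
\forall x\in\IR^d,\ \forall T\geq0,\qquad\big|Y_0^{T,x}-\lambda T-Y_0^x-L\big|\leq C(1+|x|^\mu)\,\erm^{-\nu T}.
\]
The rate $\nu$ does not depend on $g$.
\end{thm}

\begin{proof}
Put $w_T=S_Tg-S_Tv$, so that $w_T(x)=Y_0^{T,x}-\lambda T-Y_0^x$. By Proposition~\ref{prop:S}(iii), $[w_n]_\mu\leq\rho^n[g-v]_\mu$ for $n\in\IN$. So there are numbers $c_n$ with $\|w_n-c_n\|_\mu\leq C\rho^n$. For $T\geq n$, parts (i) and (ii) of the same proposition give
\[
\|w_T-c_n\|_\mu=\big\|S_{T-n}(S_ng)-S_{T-n}(S_nv+c_n)\big\|_\mu\leq C'\rho^n,\qquad C'=(1+B)C.
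\]
Evaluating at $x=0$ and at an integer time $j\geq n$, we get $|c_j-c_n|\leq2C'\rho^n$. Hence $(c_n)$ has a limit $L$, and $|c_n-L|\leq2C'\rho^n$. With $n=\lfloor T\rfloor$, we obtain $\|w_T-L\|_\mu\leq3C'\rho^{T-1}$. This is the claim, with $\nu=-\log\rho$.
\end{proof}

\begin{rmq}
The introduction of \cite{HL19} leaves aside drivers that are only Lipschitz in $z$. The same proof covers them. In place of Assumption~\ref{ass:psi}, let $\psi$ be continuous and $K$-Lipschitz in $z$, with $\psi(\cdot,0)$ of linear growth. Call $p\geq1$ admissible if $\sqrt{r_2}K+\frac{(p\vee2)-1}{2}r_2<\eta_2$, and assume that $2$ is admissible. Take as controls for $X^x$ the processes $a=\sigma(X^x)\theta$ with $|\theta|\leq K$. Lemma~\ref{lem:linear} holds by linearising in $z$. In Proposition~\ref{prop:moment}, the term $K_z|y|$ becomes $K(\sqrt{r_1}+\sqrt{r_2}|y|)|y|$, which the new condition absorbs. Step~1 of Theorem~\ref{thm:coupling} only needs bounded kernels. Theorems~\ref{thm:exist}--\ref{thm:LTB} follow as before.
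\end{rmq}

\section{Application to the HJB equation}

Let $\Lcal$ be the generator of (\ref{eq:SDE}). We consider the Cauchy problem and the ergodic equation
\begin{gather}
\partial_tu=\Lcal u+\psi(x,\nabla u\,\sigma(x)),\qquad u(0,\cdot)=g,\label{eq:PDE}\\
\Lcal v+\psi(x,\nabla v\,\sigma(x))=\lambda.\label{eq:EPDE}
\end{gather}
The identity $\sigma(x)^{-1}-\sigma(y)^{-1}=\sigma(x)^{-1}(\sigma(y)-\sigma(x))\sigma(y)^{-1}$ and our two assumptions imply
\begin{equation}
|\psi(x,z)-\psi(y,z)|\leq C(1+|z|)\,|x-y|.
\label{eq:psix}
\end{equation}
Under (\ref{eq:psix}) and the hypotheses of (F4), the nonlinear Feynman--Kac formula \cite[Theorems~3.4 and~3.5]{BBP97} applies: $u(t,x)=S_tg(x)$ is the only continuous viscosity solution of (\ref{eq:PDE}) with polynomial growth in $x$, locally uniformly in $t$.

\begin{thm}
Let $\mu$ be admissible. The pair $(v,\lambda)$ of Theorem~\ref{thm:exist} is the only viscosity solution of (\ref{eq:EPDE}) with $v\in\Bcal_\mu$ and $v(0)=0$. For $g\in\Bcal_\mu$, there are $L\in\IR$ and $C,\nu>0$ such that the solution of (\ref{eq:PDE}) satisfies
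\[
\forall x\in\IR^d,\ \forall T\geq0,\qquad|u(T,x)-\lambda T-v(x)-L|\leq C(1+|x|^\mu)\,\erm^{-\nu T}.
\]
\end{thm}

\begin{proof}
A pair $(v',\lambda')\in\Bcal_\mu\times\IR$ solves (\ref{eq:EPDE}) if and only if $v'(x)+\lambda't$ solves (\ref{eq:PDE}) with $g=v'$. This means that $S_tv'=v'+\lambda't$ for all $t$. Existence is therefore Theorem~\ref{thm:exist}, uniqueness follows from Proposition~\ref{prop:S}(iii), and the estimate is Theorem~\ref{thm:LTB}.
\end{proof}

\appendix

\section{Appendix on the regularity of $v$ and the representation of $Z^x$}

The existence theorem of \cite{HL19} also asserts that $v$ is locally Lipschitz and that $Z^x$ is a function of $X^x$. We prove both under Assumptions~\ref{ass:SDE} and~\ref{ass:psi}. The first proof reuses the bridge; the idea of estimating gradients of nonlinear semigroups by Wang's coupling appears in \cite{Son14}.

\begin{prop}
For all $x,y\in\IR^d$, $|v(x)-v(y)|\leq C(1+|x|+|y|)\,|x-y|$.
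\end{prop}

\begin{proof}
Write $X=X^x$. Take $b$ and $\Xtilde$ from Lemma~\ref{lem:bridge} with $N=1$, and put $\theta=\sigma(\Xtilde)^{-1}b$ and $\Delta=\sup_{t\leq1}(|\Xtilde_t-X_t|+|b_t|)$. That lemma, with (F1) applied to $\Xtilde-X$, gives
\[
\IP(\Xtilde_1\neq X_1)+\IE[\Delta^4]\leq C|x-y|^4.
\]
Let $(Y,Z)$ solve (\ref{eq:BSDE}) with $T=1$ and $g=v$. By (F1) and (F3),
\[
\IE\Big[|v(X_1)|^4+|v(\Xtilde_1)|^4+\Big(\int_0^1(1+|Z_t|)^2\,\drm t\Big)^2\Big]\leq C(1+|x|+|y|)^4.
\]
Let $(\Ytilde,\Ztilde)$ solve the same BSDE built on $\IP^\theta$, $W^\theta$ and $\Xtilde$, in the filtration of $W^\theta$. By (F4), $Y_0=v(x)+\lambda$ and $\Ytilde_0=v(y)+\lambda$. The pair $(\Ytilde,\Ztilde)$ has fourth moments under $\IP^\theta$ by (F3), hence second moments under $\IP$ by (\ref{eq:CS}). Written in terms of $W$, it solves the BSDE with terminal value $v(\Xtilde_1)$ and Lipschitz driver $\psi(\Xtilde_t,z)+z\theta_t$. So (\ref{eq:stab}) and (\ref{eq:psix}) yield
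\[
|v(x)-v(y)|^2\leq C\,\IE\Big[|v(X_1)-v(\Xtilde_1)|^2\,\ind_{\Xtilde_1\neq X_1}+\Delta^2\int_0^1(1+|Z_t|)^2\,\drm t\Big].
\]
The Cauchy--Schwarz inequality and the two previous displays finish the proof.
\end{proof}

\begin{prop}
There is a Borel function $\zeta:\IR^d\to(\IR^d)^*$ such that, for every $x$, $Z_t^x=\zeta(X_t^x)$ holds $\drm t\otimes\drm\IP$-a.e.
\end{prop}

\begin{proof}
The functions $\zeta_n(y)=n\,\IE[v(X_{1/n}^y)\,W_{1/n}^*]$, $n\geq1$, are continuous. Let $\zeta$ be their limit where it exists, and $0$ elsewhere. Fix $x$ and put $f_s=\psi(X_s^x,Z_s^x)-\lambda$. The flow property of (\ref{eq:SDE}), equation (\ref{eq:EBSDE}) and It\^o's isometry give
\begin{align*}
\zeta_n(X_t^x)&=n\,\IE\big[(Y_{t+1/n}^x-Y_t^x)(W_{t+1/n}-W_t)^*\,\big|\,\Fcal_t\big]\\
&=\IE\Big[n\int_t^{t+1/n}Z_s^x\,\drm s-(W_{t+1/n}-W_t)^*\,n\int_t^{t+1/n}f_s\,\drm s\,\Big|\,\Fcal_t\Big].
\end{align*}
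By Lebesgue's differentiation theorem, for a.e.\ $t$ the variable in the last bracket tends a.s.\ to $Z_t^x$. It is dominated by $M_t(1+\sup_{s\leq1}|W_{t+s}-W_t|)$, where
\[
M_t=\sup_n\,n\int_t^{t+1/n}(|Z_s^x|+|f_s|)\,\drm s.
\]
The Hardy--Littlewood maximal inequality gives $\IE\int_0^TM_t^2\,\drm t\leq C\,\IE\int_0^{T+1}(|Z_s^x|+|f_s|)^2\,\drm s<\infty$. So the dominating variable is integrable for a.e.\ $t$. Conditional dominated convergence then shows that, for a.e.\ $t$, $\zeta_n(X_t^x)\to Z_t^x$ a.s.
\end{proof}

\end{document}
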